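\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[centertags]{amsmath}

\newcommand{\ep}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\vol}{vol}

\newtheorem*{teo*}{Theorem}
\newtheorem*{mainteo}{Main Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\title[Minimal F{\o}lner foliations which are not amenable]{Examples of minimal F{\o}lner foliations which are not amenable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a minimal $C^\infty$ foliation of a closed $7$-manifold, with a transverse invariant volume and no essential holonomy, which is not amenable although all its leaves are F{\o}lner. This gives a negative answer to a question of Kaimanovich, for which a positive answer had been published. The foliation is obtained by letting a Denjoy type group of diffeomorphisms of the sphere stretch the horocycles of a hyperbolic surface according to its Jacobian. A similar construction gives a real analytic minimal foliation by planes with both parabolic and hyperbolic leaves.
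\end{abstract}
\maketitle

\section{Introduction.}

By a classical theorem of F{\o}lner (\cite{Fo}), a finitely generated group is amenable if and only if its Cayley graph contains finite sets with arbitrarily small boundary-to-volume ratio. Both properties make sense for a foliation $\F$ of a closed manifold with a transverse invariant measure $\nu$. A leaf is \textit{F{\o}lner} if it contains compact domains $V_n$ with $\mathrm{area}(\partial V_n)/\vol(V_n)\to0$. The foliation is \textit{amenable} with respect to $\nu$ if the equivalence relation that it induces on a complete transversal is amenable. By the theorem of Connes, Feldman and Weiss (\cite{CFW}), this means that outside a $\nu$-null set the relation is an increasing union of Borel equivalence relations with finite classes.

It is natural to ask whether F{\o}lner's theorem survives in this setting. Carri\`ere and Ghys (\cite{CG}) proved that almost every leaf of an amenable foliation is F{\o}lner. The converse was stated by Brooks (\cite{Br}), but Kaimanovich (\cite{K2}) showed that it fails for graphed equivalence relations, and also for a foliation with a transverse measure that is not locally finite. Alcalde Cuesta and Rechtman (\cite{AR}) then gave smooth counterexamples with a finite transverse measure, and with a transverse volume. None of these foliations is \textit{minimal} (i.e. has all its leaves dense). Kaimanovich asked whether minimality restores the equivalence (see \cite{K2} and the introduction of \cite{AR}): is a minimal foliation with F{\o}lner leaves amenable?

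There are two earlier results on this question, and they point in opposite directions. Ceccherini-Silberstein and Elek (\cite{CE}) found a minimal action on the \emph{Cantor set} whose orbits are all F{\o}lner and which has a non-amenable invariant measure. Its suspension is a lamination, but not a manifold. For foliations of compact manifolds, \cite[Theorem 1.1]{AR} (in the numbering of the arXiv version) asserts that the answer is positive when there is \textit{no essential holonomy}, that is, when $\nu$-almost every leaf has trivial holonomy. We prove that the answer is negative on manifolds as well.

\begin{mainteo}
There exists a $C^\infty$ foliation $\F$ of dimension $3$ on a closed $7$-manifold such that:
\begin{itemize}
\item $\F$ is minimal.
\item $\F$ is the kernel of a closed $4$-form, and so it has a transverse invariant volume $\nu$.
\item $\nu$-almost every leaf has trivial holonomy.
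\item Every leaf is F{\o}lner.
\item $\F$ is not amenable with respect to $\nu$.
\end{itemize}
\end{mainteo}

In particular, the implication from F{\o}lner to amenable in \cite[Theorem 1.1]{AR} does not hold as stated. The other implication and the examples of that paper are not affected.

One can also ask whether minimality forces all leaves of a foliation by surfaces to have the same conformal type. Again there is a well known counterexample with Cantor transversals, the lamination of Ghys and Kenyon (\cite{G}), and we know of no earlier example on a manifold. The last step of our construction gives one with little extra work.

\begin{teo*}
There exists a real analytic minimal foliation by planes of a closed $6$-manifold such that the leaves conformally equivalent to $\C$ form a residual set, and the leaves conformally equivalent to the disc form a set of full Lebesgue measure.
\end{teo*}

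The example in \cite{CE} is built by attaching finite graphs to one another, which is possible because a Cantor set has many clopen subsets. The main difference here is that we first look only for \emph{weighted} F{\o}lner sets, in the sense of Kaimanovich (\cite{K1}), for a minimal action on the sphere, the weight being the Jacobian. We then let the group act on the unit tangent bundle of a hyperbolic surface through the geodesic flow, so that the weights become lengths of horocycle arcs. This is a compact version of the Maharam extension; skew products with a geodesic flow in the fiber are familiar in ergodic theory (see \cite{R}).

The action on the sphere is a Klein combination of an involution with a $C^\infty$ action having a dense orbit of wandering discs. For a single diffeomorphism of $\T^2$, examples with such an orbit were given by McSwiggen (\cite{McS}) in class $C^{3-\ep}$. Having several generators allows us to work in class $C^\infty$. We use successive approximations, in the spirit of \cite{AK}, along a tower of cyclic covers (compare \cite{CH}). Non-amenability comes from a counting argument of the kind used in \cite{CG}.

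Here is the plan of the paper. In Section \ref{secdenjoy} we construct the action with wandering discs. In Section \ref{secsphere} we add the involution, prove minimality and find the weighted F{\o}lner sets. In Section \ref{secfol} we define the foliation and prove the Main Theorem. Section \ref{secmixed}, which does not depend on Sections \ref{secdenjoy} and \ref{secsphere}, contains the proof of the second theorem.

\section{An action with a dense orbit of wandering discs.}\label{secdenjoy}

Let $S=\C\cup\{\infty\}$, let $D$ be the closed unit disc and let $r(z)=1/z$. Fix a smooth area form $m$ on $S$ whose density $e$ on $\C$ satisfies $e=1$ on $D$, $e(z)\ge|z|^{-4}$ for $|z|\ge1$, and $e(z)=|z|^{-4}$ for $|z|\ge2$. All Jacobians on $S$ are taken with respect to $m$. Notice that
\begin{equation}\label{jacr}
\Jac r\le1\quad\mbox{on }S\setminus D.
\end{equation}

For a vector field $Z$ on $S$, let $\exp Z$ be its time-one map. Let $\|Z\|_n$ be the maximum of the norms of its covariant derivatives of order at most $n$, for a fixed metric. Set $\ep_n=2^{-n}\ep_0$. If $\|Z_n\|_n\le\ep_n$ for all $n\ge1$ then, by Gronwall's inequality, the maps $\exp Z_1\circ\dots\circ\exp Z_n$ and their inverses converge in the $C^\infty$ topology. We fix $\ep_0<1/100$ so small that any such limit and its inverse have Jacobian at most $1.01$.

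Let $\Gamma_0$ be the free group on $s_1,s_2,s_3,s_4$. We regard a $\Gamma_0$-set as a graph, with an edge $(s,c)$ from $c$ to $sc$ for each generator $s$ and each point $c$. Paths may run through edges in either direction. A \textit{simple cycle} is a nontrivial closed path that repeats no edge, and no vertex except its endpoint. A \textit{loop} is a simple cycle of length one.

The action will be a limit of actions that permute a family of open cells. At each step we cut every cell into a sequence of slices, and we perturb the generators so that they shift these slices. The perturbation has to move the copy of $D$ in a cell off itself, and it can be small only if that copy is very thin. For this reason we perturb only in a finite family of cells, which we call active.

\subsection{The stages of the construction.}

\begin{defi}\label{stage}
A \textit{stage of level $n$} consists of the following data.
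\begin{enumerate}
\item An action $\rho$ of $\Gamma_0$ on $S$ by orientation preserving $C^\infty$ diffeomorphisms, an open set $U\supset D$, a transitive $\Gamma_0$-set $C$ with a base point $o$, and smooth embeddings $\iota_c:U\to S$, $c\in C$, such that $\iota_o$ is the inclusion and
$$\rho(\gamma)\circ\iota_c=\iota_{\gamma c}.$$
The \textit{cells} $\iota_c(U)$ are pairwise disjoint and their union has full measure. The sets $\iota_c(D)$ are the \textit{copies} of $D$. We identify a cell with its index.
\item A finite set of \textit{active} cells, whose union is denoted by $G$, and two different loops $(s,c)$ of $C$ with $s\in\{s_3,s_4\}$ and $c$ active. They are called the \textit{working loop} and the \textit{spare loop}.
\item A diffeomorphism $(x,y):U\to\R^2$ and a function $a(x,y)=a_1(x)a_2(y)$, where $a_i:\R\to[0,1]$ is smooth and even and its support is a compact interval. We denote by $R$ the support of $a$. We require that $a=1$ on a rectangle $P=(-\frac12,\frac12)\times(-y_P,y_P)$, and that in these coordinates $D$ is a solid ellipse centered at the origin and contained in $P$.
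\end{enumerate}
Let $J_c$ be the density of the measure $\iota_c^*m$ in the coordinates $(x,y)$. We ask that:
\begin{itemize}
\item[(A)] $\sup_cJ_c$ is locally bounded and $J_o=1$ on $D$. Moreover, for some $\vartheta<1/2$, we have $J_c\le\vartheta$ on $D$ for all $c\ne o$, and $aJ_c\le\vartheta$ on $\{|x|\ge\frac12\}$ for all $c$.
\end{itemize}
When $n\ge1$ we also ask that:
\begin{itemize}
\item[(B)] $\|(\iota_c)_*(a\,\partial_x)\|_n<8^{-n}\ep_n$ for every active $c$.
\item[(C)] $\sum_{c\ \mathrm{active}}m(\iota_c(R))<\ep_n\,m(G)$.
\item[(D)] $\sum_{c\ \mathrm{active}}\max_DJ_c<\ep_n$.
\end{itemize}
\end{defi}

Observe that $J_c=\Jac\iota_c$ on $D$. As a stage of level $0$ we take the trivial action, $U=\C$, a single cell $o$, which is active, and the loops $(s_3,o)$ and $(s_4,o)$. We take $x=\frac14\mathrm{Re}\,z$, $y=4\,\mathrm{Im}\,z$, $y_P=5$ and any $a$ as in (3). Then (A) holds with $\vartheta=1/16$.

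A \textit{labelling} of a stage of level $n$ is a function $\lambda$ from the edges of $C$ to $\{0,1,\dots,8^n\}$ which equals $1$ on the working loop and vanishes on all other edges, except possibly on the edges $(s_1,c)$ and $(s_2,c)$ with $c$ active. It is \textit{plain} if it also vanishes on these. The \textit{sum} of $\lambda$ along a path is taken with signs, according to the direction in which each edge is crossed.

\begin{lema}\label{label}
There is a labelling whose sum is nonzero along every simple cycle of length at most $n$ that contains an edge $(s_1,c)$ or $(s_2,c)$ with $c$ active.
\end{lema}

\begin{proof}
We label these finitely many edges one at a time. The graph has degree $8$, so an edge lies in at most $8^n$ simple cycles of length at most $n$. Each cycle for which it is the last unlabelled edge forbids at most one value, and $8^n+1$ values are available.
\end{proof}

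\subsection{Passing to the next stage.}

\begin{prop}\label{step}
Given a stage of level $n$ and a labelling $\lambda$, there exist a diffeomorphism $g$ of $U$ and a stage of level $n+1$, whose data we denote with primes, such that:
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item\label{cover} $U'\subset U$, $C'=C\times\Z$, $o'=(o,0)$, $\iota_{(c,j)}=\iota_c\circ g^j|_{U'}$, and
$$s(c,j)=(sc,\,j+\lambda(s,c)).$$
\item\label{small} $\rho'(s)=\rho(s)\circ\exp Z_s$, where $Z_s$ is a smooth vector field that vanishes outside the cells $c$ with $\lambda(s,c)\neq0$. If $n\ge1$ then $\|Z_s\|_n\le\ep_n$.
\item\label{active} If $(c,j)$ is active then $c$ is active and $j>0$. If $n\ge1$ then $m(G')\ge(1-\ep_n)m(G)$.
\item\label{loops} The cells of both new loops lie in the cell of the old spare loop, and the cell of the new spare loop has at most half its area.
\end{enumerate}
\end{prop}

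\begin{proof}
Write $R=[-x_R,x_R]\times[-y_R,y_R]$, $x_*=x_R+1$ and $x_D=\max_D|x|<\frac12$. The construction depends on a small parameter $\delta\in(0,1)$, which is chosen last. Constants in $O(\cdot)$ do not depend on $\delta$.

\smallskip
\noindent\textit{Step 1: moving the measure to the right of $R$.}
Let $\mu=\sum_{c\ \mathrm{active}}\iota_c^*m$, so that $\mu(U)=m(G)$. Removing a ray from $U\setminus R$ leaves an open disc. Hence, by (C), there is a smooth closed disc $\Delta\subset U\setminus R$ with $\mu(\Delta)>(1-\ep_n)m(G)$; if $n=0$ we ask nothing of its measure. We may assume that its interior contains any prescribed point of $U\setminus R$.

Since $U\setminus R$ is connected, it has a compactly supported diffeomorphism that sends $\Delta$ to a round disc in $\{x>x_*\}$ centered on the $x$-axis, and sends the prescribed point to the center. We change the coordinates by this diffeomorphism. They do not change near $R$, so we still have a stage.

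\smallskip
\noindent\textit{Step 2: the map $g$.}
Let $L=[-l,l]^2$ contain $R$ and $\Delta$ in its interior. Let $\beta(x)\ge0$ be smooth, supported in $(x_R,x_*)$, with integral $1$. Choose a smooth function $b:U\to(0,1]$ such that:
\begin{itemize}
\item $b$ equals a constant $b_0$ on $L$, and $bJ_c\le1$ for all $c$;
\item for active $c$, the images under $\iota_c$ of $(1-a)b\,\partial_x$ and $\beta by\,\partial_y$ extend by zero to smooth fields on $S$, flat outside the cell, with very small norm $\|\cdot\|_n$.
\end{itemize}
To get $b$, take a locally finite partition of unity $(\chi_i)_{i\ge0}$ on $U$ with compact supports and $\chi_0=1$ on $L$. Put $b=\sum b_i\chi_i$, with the constants $b_i>0$ small and decreasing fast enough. Here we use that $\sup_cJ_c$ is locally bounded and that there are finitely many active cells.

Define
$$Z=\sigma\,\partial_x-\beta by\,\partial_y,\qquad\mbox{where}\qquad\sigma=a+\delta(1-a)b.$$
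For active $c$, the field $(\iota_c)_*Z$ extends by zero to a smooth field on $S$. If $n\ge1$, then by (B) we may choose $b$ so that $\|(\iota_c)_*Z\|_n<8^{-n}\ep_n$ for all $\delta\in(0,1)$.

Since $a=0$ where $\beta\neq0$, the field $Z$ is tangent to the curves
$$y=uE(x),\quad u\in\R,\qquad\mbox{where}\qquad E(x)=\exp\Big(-\frac1\delta\int_{-\infty}^x\beta\Big).$$
As $0<\sigma\le1$, each of these curves is one complete orbit. Let $Z^t$ be the flow and set
$$g=Z^1,\qquad w=e^{-1/\delta},\qquad v=\delta b_0.$$
Thus $E=1$ for $x\le x_R$ and $E=w$ for $x\ge x_*$. On the orbits with $|u|<y_P$, the speed $\sigma$ depends only on $x$ for $0\le x\le x_*$. So they all take the same time $t_*>0$ to go from $\{x=0\}$ to $\{x=x_*\}$. The map
$$\Theta(t,u)=Z^{t-t_*}(x_*,wu)$$
is a diffeomorphism from $\R^2$ to $U$, and $g(\Theta(t,u))=\Theta(t+1,u)$. Its Jacobian determinant is the value of $\sigma E$ at the image point. Moreover,
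\begin{equation}\label{theta}
\begin{split}
\Theta(t,u)&=(t,u)\quad\mbox{on }P,\\
\Theta(t,u)&=(x_*+v(t-t_*),\,wu)\quad\mbox{if $t\ge t_*$ and this point is in $L$.}
\end{split}
\end{equation}

\smallskip
\noindent\textit{Step 3: the new cells.}
Let $U'=\Theta((-\frac12,\frac12)\times\R)$, which contains $D$. Define $C'$ and $\iota_{(c,j)}$ as in (\ref{cover}), and define $\rho'$ as in (\ref{small}) with
$$Z_s=\sum_c\lambda(s,c)\,(\iota_c)_*Z.$$
The terms live in disjoint cells, which gives the bound in (\ref{small}). We have $\rho'(s)\circ\iota_c=\iota_{sc}\circ g^{\lambda(s,c)}$, so the new embeddings are equivariant. The new cells are disjoint and fill the old ones up to countably many smooth curves. The action on $C'$ is transitive because the working loop has label $1$.

Put $x_j=x_*+v(j-t_*)$. We declare $(c,j)$ active when $c$ is active and $[x_j-\frac v2,x_j+\frac v2]\subset[x_*,l]$. Then $j>0$, and there are $O(1/\delta)$ active cells. By \eqref{theta}, for small $\delta$ they cover $\iota_c(\Delta)$ up to a null set for every active $c$. Hence $m(G')\ge\mu(\Delta)$, which proves (\ref{active}).

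If $(s,c)$ is the old spare loop then its label is $0$, so every edge $(s,(c,j))$ is a loop. We take two of them with $(c,j)$ active, and we let the spare one be the one whose cell has smaller area. This proves (\ref{loops}).

\smallskip
\noindent\textit{Step 4: the new coordinates.}
Fix numbers $\kappa\in\R$, $x_D<t_1<t_2<\frac12$ and $T>2y_R+|\kappa|$. Let $\theta:(-\frac12,\frac12)\to\R$ be a diffeomorphism equal to the identity on $[-t_2,t_2]$. Let $\zeta$ and $\chi$ be even bump functions with values in $[0,1]$, equal to $1$ on $[-t_1,t_1]$ and $[-1,1]$, and with supports $[-t_2,t_2]$ and $[-2,2]$, respectively. At the point $\Theta(t,u)\in U'$ set
$$x'=\frac{u+\kappa t}{T},\qquad y'=T\theta(t),\qquad a'=\chi\Big(\frac{wTx'}{\delta}\Big)\,\zeta\Big(\frac{y'}T\Big).$$
On $\{|t|\le t_2\}$, which contains $R'$, the map $(t,u)\mapsto(x',y')$ is linear and preserves Lebesgue measure. In particular $D$ is still an ellipse centered at the origin. For small $\delta$ we have $a'=1$ on
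\begin{equation}\label{core}
P'=\{|x'|<\tfrac12,\ |t|<t_1\}\supset\{|t|<t_1,\ |u|\le y_R\}\supset D.
\end{equation}

\smallskip
\noindent\textit{Step 5: conditions (A)--(D).}
In the coordinates $(t,u)$, the density of $\iota_{(c,j)}^*m$ is
\begin{equation}\label{density}
(\sigma EJ_c)(\Theta(t+j,u))\le(aJ_c)(\Theta(t+j,u))+\delta.
\end{equation}
This is bounded uniformly in $(c,j)$, so $\sup J_{(c,j)}$ is locally bounded. On $D$ we have $J_{(c,0)}=J_c$. If $(t,u)\in D$ and $j\neq0$ then $\Theta(t+j,u)$ lies in $\{|x|\ge\frac12\}$, by \eqref{theta} and because $x$ increases along orbits. So $J_{(c,j)}\le\vartheta+\delta$ on $D$. At a point of $R'$ with $|x'|\ge\frac12$ we have $|u|>y_R$. The orbit of such a point misses $R$, and so $J_{(c,j)}\le\delta$ there. This proves (A), with $\vartheta+\delta$ in place of $\vartheta$.

Now let $(c,j)$ be active. We have $\partial_{x'}=T\partial_u$. By \eqref{theta}, in the old coordinates,
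$$(g^j)_*(a'\partial_{x'})=wT\,\chi\Big(\frac{y+\kappa wt}{\delta}\Big)\,\zeta(t)\,\partial_y,\qquad\mbox{where }t=\frac{x-x_j}{v}.$$
For small $\delta$, the support $g^j(R')$ of this field lies in $[x_j-\frac v2,x_j+\frac v2]\times[-3\delta,3\delta]\subset L$. Its derivatives of order at most $n+1$ are $O(w\delta^{-n-1})$, which tends to $0$ with $\delta$. The maps $\iota_c|_L$, for active $c$, form a finite family that does not depend on $\delta$. Hence (B) holds for small $\delta$.

The sum in (C) is $O(\delta)$, while $m(G')\ge\mu(\Delta)>0$. Finally, by \eqref{density}, $J_{(c,j)}\le vw\max_LJ_c$ on $D$, so the sum in (D) is $O(w)$. Thus (C) and (D) hold for small $\delta$.
\end{proof}

\subsection{Reaching a given open set.}

We now use the choices left in the above proof to make the copies of $D$ dense. Given a stage, we say that a point $z\in U\setminus D$ has
\begin{itemize}
\item \textit{rank} $0$ if $z\notin R$;
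\item \textit{rank} $1$ if $z\in P$ and $|x(z)|>x_D$;
\item \textit{rank} $2$ if $z\in P$ and $|x(z)|\le x_D$;
\item \textit{rank} $3$ if $z\in R\setminus P$.
\end{itemize}
A nonempty connected open set $V\subset S$ is \textit{settled} if it contains a copy of $D$ or is contained in one. Since $\iota_{(c,0)}=\iota_c$ on $D$, it is then settled at all later stages. If $V$ is not settled then, being connected and meeting some cell, it contains a point $\iota_c(z)$ with $z\in U\setminus D$. The \textit{rank} of $V$ is the least rank of such a point $z$.

\begin{lema}\label{rank}
If $V$ is not settled, the stage in Proposition \ref{step} can be chosen so that $V$ becomes settled or its rank decreases.
\end{lema}

\begin{proof}
Let $\iota_c(z)\in V$ with $z$ of least rank. If the rank is $0$, we take $z$ as the prescribed point in Step 1. Choose $j$ with $|x_j-x(z)|\le v/2$. By \eqref{theta}, the set $g^j(D)$ lies within distance $O(\delta)$ of $z$. So $V\supset\iota_{(c,j)}(D)$ for small $\delta$.

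Otherwise $z\in R$. Write $z=\Theta(t+j,u)$ with $j\in\Z$ and $-\frac12\le t<\frac12$. Then $u=y(z)$, so $|u|\le y_R$. The number $t$ depends on $\delta$, but not on the choices made in Step 4, and $t=x(z)$ if $z\in P$. We restrict $\delta$ to a sequence tending to $0$ along which $t$ converges to some $t_0$.

Suppose that $|t_0|>x_D$; this includes the case of rank $1$. We choose $t_2<|t_0|$. Then $|t|>t_2$ for small $\delta$. Increasing $t$ slightly if it equals $-\frac12$, we see that $V$ meets $\iota_{(c,j)}(U'\setminus R')$. So $V$ is settled or has rank $0$.

Suppose that $|t_0|\le x_D$. By \eqref{core}, $\Theta(t,u)\in P'$ for small $\delta$. If $V$ is not settled at the new stage then it meets $\iota_{(c,j)}(P'\setminus D)$, since otherwise $V\cap\iota_{(c,j)}(D)$ would be nonempty, open and closed in $V$. So the new rank is at most $2$, which takes care of rank $3$.

Finally, let $z$ have rank $2$. Since $D$ is convex and symmetric, the linear forms whose absolute value at $z$ exceeds their maximum on $D$ form a nonempty open cone. One of them has the form $y+\kappa x$. With this $\kappa$ we get $|x'(z)|>\max_D|x'|$, so the new rank of $z$ is $1$.
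\end{proof}

\subsection{The limit action.}\label{seclimit}

Let $V_0,V_1,\dots$ be a basis of $S$ formed by connected open sets. Starting from level $0$, we pass from level $n$ to level $n+1$ by Proposition \ref{step}, with the following choices.
\begin{itemize}
\item For $6i\le n\le6i+3$ we use the plain labelling and apply Lemma \ref{rank} to $V_i$. Thus $V_i$ is settled at level $6i+4$.
\item For $n=6i+4$ we use the plain labelling.
\item For $n=6i+5$ we use the labelling of Lemma \ref{label}.
\end{itemize}
We denote the data of level $n$ by $\rho_n$, $C_n$, $G_n$, and so on. By (\ref{small}), the actions $\rho_n$ converge in the $C^\infty$ topology. From now on $\rho$ denotes their limit.

For a generator $s$, the diffeomorphism $\rho_n(s)^{-1}\rho(s)$ is the identity outside $G_n$, and it is a limit of maps that preserve each component of $G_n$. So it preserves each component. Therefore $\rho$ permutes the cells of level $n$ in the same way as $\rho_n$, and
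\begin{equation}\label{frozen}
\rho(s)=\rho_n(s)\quad\mbox{on every inactive cell of level }n.
\end{equation}

\begin{teo}\label{denjoy}
The action $\rho$ has the following properties.
\begin{enumerate}
\item\label{wander} For $\gamma\in\Gamma_0$, either $\rho(\gamma)$ is the identity on $D$, or $\rho(\gamma)(D)\cap D=\emptyset$ and $\Jac\rho(\gamma)\le\frac12$ on $D$.
\item\label{dense} Each $V_i$ contains or is contained in a disc $\rho(\gamma)(D)$, $\gamma\in\Gamma_0$.
\item\label{forest} There is a Borel set $K\subset S$ with $m(K)>0$ such that the edges $(s_1,p)$, $(s_2,p)$ with both ends in $K$ form no simple cycle, and for $i=1,2$
$$m\big(K\cap\rho(s_i)^{-1}K\big)\ge0.97\,m(K),\qquad\Jac\rho(s_i^{\pm1})\le1.01.$$
\item\label{germ} For almost every $p\in S$, any $\rho(\gamma)$ that fixes $p$ is the identity near $p$.
\end{enumerate}
\end{teo}

\begin{proof}
Let us prove (\ref{wander}). Consider the family of all maps $\iota_c|_D$, of all levels. Any two of them occur at a common level, so they are equal or have disjoint images. By (A), all of them except the inclusion have Jacobian at most $\frac12$. So it is enough to see that the family is invariant under $\rho(s)^{\pm1}$ for each generator $s$. Let $c\in C_n$. The cells $(c,0)$ and
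$$s^{-1}(c,0)=(s^{-1}c,\,-\lambda(s,s^{-1}c))$$
of level $n+1$ are inactive, by (\ref{active}). By \eqref{frozen}, $\rho(s)^{\pm1}\circ\iota_c=\iota_{s^{\pm1}(c,0)}$ on $D$, as required.

For (\ref{dense}), let $n=6i+4$ and take $c\in C_n$ such that $V_i$ contains or is contained in $\iota_c(D)$. Join $o$ to $c$ by a path without loops, and let $\gamma$ be the corresponding word. The labelling of level $n$ is plain, so this path lifts to a path from $(o,0)$ to $(c,0)$ through cells with second index $0$. They are inactive, and so $\rho(\gamma)=\iota_c$ on $D$ by \eqref{frozen}.

For the other two items, let $\Omega$ be the set of points that lie in a cell at every level. It is invariant and has full measure. Let $K=\bigcap_nG_n\subset\Omega$. We claim that
\begin{equation}\label{nocycle}
\mbox{no simple cycle in $\Omega$ contains an edge $(s_1,p)$ or $(s_2,p)$ with $p\in K$.}
\end{equation}
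Indeed, if $q\in\Omega$ and $\rho(\gamma)q$ lie in the same cell at every level, then $\rho_n(\gamma)q=q$ for all $n$, and so $\rho(\gamma)q=q$. Hence different points of an orbit in $\Omega$ lie in different cells at all large levels. A simple cycle in $\Omega$ therefore projects to a simple cycle in $C_n$ for large $n$. The labels have sum zero along this projection, because it lifts to a closed path in $C_{n+1}$. Taking $n$ large with $n\equiv5\pmod 6$, we get \eqref{nocycle} from Lemma \ref{label}.

This gives the first assertion of (\ref{forest}). For $i=1,2$ we have $\rho_1(s_i)=id$. So $\rho(s_i)$ preserves $G_1$, and the bound on the Jacobians follows from the choice of $\ep_0$. By (\ref{active}), $m(G_1\setminus K)\le0.01\,m(G_1)$. Hence
$$m\big(K\cap\rho(s_i)^{-1}K\big)\ge(1-0.01-0.0101)\,m(G_1)\ge0.97\,m(K).$$

It remains to prove (\ref{germ}). By (\ref{loops}), the cells of the spare loops decrease to a null set $N$. Let $p\in\Omega$ be a point whose orbit misses $N$, and let $(s,q)$ be an edge of a simple cycle in this orbit. Then, for large $n$, $\rho(s)=\rho_n(s)$ on the cell of level $n$ containing $q$. For $s\in\{s_1,s_2\}$ this follows from \eqref{frozen}, since $q\notin K$ by \eqref{nocycle}. For $s\in\{s_3,s_4\}$ it follows from (\ref{small}): the point $q$ is outside the cell of the spare loop of level $n-1$, and that cell contains the cells of all later working loops.

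So the word read along the cycle acts near its base point as it does under $\rho_n$, that is, as the identity. The stabilizer of $p$ is the fundamental group of the graph of its orbit, which is generated by conjugates of simple cycles. This proves (\ref{germ}).
\end{proof}

\section{A minimal action on the sphere.}\label{secsphere}

Let $\Gamma$ be the free group on $s_1,\dots,s_5$. We extend $\rho$ and every $\rho_n$ to $\Gamma$ by sending $s_5$ to the involution $r$. We write $\gamma$ for $\rho(\gamma)$. In this section a \textit{disc} is one of the sets $\gamma D$ with $\gamma\in\Gamma_0$. By Theorem \ref{denjoy}, different discs are disjoint and their union is dense.

\subsection{Minimality and stabilizers.}

\begin{prop}\label{minimal}
The action of $\Gamma$ on $S$ is minimal.
\end{prop}

\begin{proof}
Let $\Lambda$ be a nonempty closed invariant set. It meets $D$ because $S=D\cup r(D)$, and so it meets every disc. If $V_i$ meets $\partial D$ then it is not contained in a disc, so it contains one. It follows that $\Lambda$ contains $\partial D$, and hence the boundary of every disc.

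Suppose that $\Lambda\ne S$. Every nonempty connected open set that misses $\Lambda$ lies inside a disc. So there is such a set $V\subset D$, and $r(V)$ lies in a disc $\gamma D\neq D$. Then $V'=\gamma^{-1}r(V)$ is again a connected open subset of $D$ that misses $\Lambda$. By \eqref{jacr} and Theorem \ref{denjoy}(\ref{wander}), $m(V')\ge2m(V)$. This can be repeated indefinitely, which is absurd.
\end{proof}

\begin{prop}\label{stab}
For almost every $p\in S$, any $\gamma\in\Gamma$ that fixes $p$ is the identity near $p$.
\end{prop}

\begin{proof}
At a Lebesgue density point of its fixed set, a diffeomorphism has derivative equal to the identity. So there is a $\Gamma$-invariant set $S_0$ of full measure, disjoint from $\partial D$, whose points satisfy Theorem \ref{denjoy}(\ref{germ}), and such that $\Jac\gamma(p)=1$ whenever $\gamma\in\Gamma$ fixes $p\in S_0$.

Suppose that some $\gamma$ fixes some $p\in S_0$ and is not the identity near $p$. Take such a pair with the least number $k$ of letters $s_5^{\pm1}$ in $\gamma$. Then $k\ge1$, and after a conjugation $\gamma$ acts as $\gamma_kr\cdots\gamma_1r$ with $\gamma_i\in\Gamma_0$. Set $p_1=p$ and $p_{i+1}=\gamma_ir(p_i)$, with indices modulo $k$.

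If $p_i\notin D$ and $p_{i+1}\in D$, then $k\ge2$ and $\gamma_i$ is the identity on $D$. So $r\gamma_ir$ is the identity near $p_i$, and deleting it from the cyclic word contradicts the choice of $k$. Thus the points $p_i$ are all outside $D$ or all inside $D$. By \eqref{jacr} and Theorem \ref{denjoy}(\ref{wander}), we get $\Jac\gamma(p)\le2^{-k}$ in the first case and $\Jac\gamma^{-1}(p)\le2^{-k}$ in the second. Both are impossible.
\end{proof}

\subsection{Weighted F{\o}lner sets.}

Given a finite set $A\subset\Gamma$ and an open set $O\subset S$, let $\partial_OA$ be the set of $\gamma\in A$ such that, for some $s\in\{s_1^{\pm1},\dots,s_5^{\pm1}\}$, the map $s\gamma$ does not coincide on $O$ with any element of $A$.

\begin{prop}\label{folner}
For every $\eta>0$ there are a nonempty finite set $A\subset\Gamma$ and a nonempty open set $O\subset S$ such that the sets $\gamma O$, $\gamma\in A$, are pairwise disjoint and
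$$\sum_{\gamma\in\partial_OA}\Jac\gamma(p)<\eta\sum_{\gamma\in A}\Jac\gamma(p)\qquad\mbox{for all }p\in O.$$
\end{prop}

\begin{proof}
We work at a large level $n$. By (D) and continuity, there is a small open ball $W\subset U\setminus D$, close to $D$, such that
\begin{equation}\label{thin}
\sum_{c\ \mathrm{active}}\ \sup_{D\cup W}\Jac\iota_c<\ep_n.
\end{equation}
Let $\mathcal O$ be the family of maps
$$\psi=\iota_{c_0}\circ r\circ\iota_{c_1}\circ\dots\circ r\circ\iota_{c_k}|_W,\qquad k\ge0,\quad c_i\in C_n,\quad c_i\neq o\mbox{ for }0<i<k.$$
They are well defined, since each $r$ is applied to a set disjoint from $D$. The set $\psi(W)$ lies in the cell $c_0$; it is inside $\iota_{c_0}(D)$ if $k\ge1$ and disjoint from it if $k=0$. By induction, different sequences $(c_0,\dots,c_k)$ give disjoint sets $\psi(W)$. The family $\mathcal O$ is invariant under composition with $\rho_n(\Gamma)$. Indeed, $\rho_n(\Gamma_0)$ only changes $c_0$, while $r$ deletes $c_0$ if $c_0=o$ and $k\ge1$, and otherwise adds $o$ at the beginning of the sequence.

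Give $\psi$ the weight $m(\psi(W))$, and let $m_0\le m(S)$ be the total weight. Each set $\psi(W)$ is the image under $\iota_{c_0}$ of $W$, or of a set $\psi'(W)\subset D$ with $\psi'\in\mathcal O$. By \eqref{thin}, the maps with $c_0$ active have total weight at most $\ep_nm_0$. So there is a finite family $\mathcal A\subset\mathcal O$, of weight at least $(1-2\ep_n)m_0$, in which every $c_0$ is inactive.

Let $\partial\mathcal A$ be the set of $\psi\in\mathcal A$ such that $\rho_n(s)\circ\psi\notin\mathcal A$ for some $s=s_i^{\pm1}$. The Jacobians of the maps $\rho_n(s_i^{\pm1})$ are bounded by a constant $J_*$ independent of $n$. Hence $\partial\mathcal A$ has weight at most $20J_*\ep_nm_0$. For large $n$ this is less than $\eta$ times the weight of $\mathcal A$.

Join $\psi$ to $\rho_n(s)\circ\psi$ whenever both are in $\mathcal A$. In that case $\rho_n(s)\circ\psi=\rho(s)\circ\psi$, by \eqref{frozen}. Some connected component $\mathcal A_0$ of this graph has less than a fraction $\eta$ of its weight in $\partial\mathcal A$. Fix $\psi_0\in\mathcal A_0$ and write each member of $\mathcal A_0$ as $\rho(\gamma)\circ\psi_0$, choosing one $\gamma$ for each member. Let $A$ be the set of these $\gamma$, and let $A_1\subset A$ correspond to $\mathcal A_0\cap\partial\mathcal A$. Then the function
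$$\eta\sum_{\gamma\in A}\Jac\gamma-\sum_{\gamma\in A_1}\Jac\gamma$$
has positive integral over $\psi_0(W)$. So it is positive on a nonempty open set $O\subset\psi_0(W)$. Since $\partial_OA\subset A_1$, the proposition follows.
\end{proof}

\section{The induced foliation.}\label{secfol}

Let $Y$ be the unit tangent bundle of a closed hyperbolic surface. Let $\phi_t$ be its geodesic flow and $h_u$ its unstable horocycle flow, so that
\begin{equation}\label{stretch}
\phi_t\circ h_u=h_{e^tu}\circ\phi_t.
\end{equation}
By Hedlund's theorem (\cite{H}), every horocycle is dense in $Y$; in particular none is closed. Both flows preserve the Liouville volume. Let $\omega_0$ be the contraction of this volume with the generator of $h_u$. It is a closed $2$-form whose kernel is tangent to the horocycles, and $\phi_t^*\omega_0=e^{-t}\omega_0$.

We let $\Gamma$ act on $S\times Y$ by
$$\hat\gamma(p,y)=\big(\gamma p,\ \phi_{\log\Jac\gamma(p)}(y)\big).$$
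By \eqref{stretch}, $\hat\gamma$ multiplies the length of horocycle arcs in $\{p\}\times Y$ by $\Jac\gamma(p)$. It preserves the closed $4$-form $\omega=m\wedge\omega_0$. Indeed, $\hat\gamma^*\omega_0$ equals $(\Jac\gamma)^{-1}\omega_0$ plus terms containing $d\Jac\gamma$, and these vanish when multiplied by $m$.

Let $\Sigma$ be a closed orientable surface of genus $5$. Cut it along five disjoint curves to get a sphere with ten holes $Q$. These curves define a surjective homomorphism $\pi_1(\Sigma)\to\Gamma$.

\begin{defi}
Let $M=(\widetilde\Sigma\times S\times Y)/\pi_1(\Sigma)$ be the suspension of the above action. Equivalently, $M$ is obtained from $Q\times S\times Y$ by gluing the two sides of the $i$-th curve with the map $\hat s_i$. We let $\F$ be the foliation of $M$ tangent to the kernel of $\omega$.
\end{defi}

Thus $M$ is a closed $7$-manifold. The leaves of $\F$ are the images of the sets $\widetilde\Sigma\times\{p\}\times H$, where $H$ is a horocycle, and $\omega$ defines a transverse invariant volume $\nu$. The next result completes the proof of the Main Theorem.

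\begin{teo}
For $\F$ and $\nu$ as above:
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item\label{fmin} $\F$ is minimal.
\item\label{fhol} $\nu$-almost every leaf has trivial holonomy.
\item\label{ffol} Every leaf is F{\o}lner.
\item\label{fam} $\F$ is not amenable with respect to $\nu$.
\end{enumerate}
\end{teo}

\begin{proof}
A nonempty closed saturated set meets a fiber $S\times Y$ in a closed $\Gamma$-invariant union of horocycles. By Hedlund's theorem this union has the form $\Lambda\times Y$, and $\Lambda=S$ by Proposition \ref{minimal}. This proves (\ref{fmin}).

For (\ref{fhol}), let $p$ be as in Proposition \ref{stab}, let $H$ be a horocycle and let $y\in H$. The set $\widetilde\Sigma\times\{p\}\times H$ is simply connected, so the fundamental group of the corresponding leaf is its stabilizer in $\pi_1(\Sigma)$. An element of this stabilizer acts through some $\gamma\in\Gamma$ that fixes $p$. Then $\gamma$ is the identity near $p$, and so $\hat\gamma$ is the identity near $\{p\}\times Y$. Hence the element is represented by a loop coming from a path in $\widetilde\Sigma\times\{(p,y)\}$, and the same path closes up for every $(p',y')$ near $(p,y)$. So its holonomy is trivial.

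We prove now (\ref{ffol}). Since $M$ is compact, lengths, areas and volumes may be measured, up to a uniform constant, with a product metric on $Q\times S\times Y$. Given $\eta>0$, take $A$ and $O$ from Proposition \ref{folner}. By Proposition \ref{minimal}, any given leaf contains a set $Q\times\{p\}\times H$ with $p\in O$. Let $I\subset H$ be an arc of length $\ell$ and consider the compact domain (with corners, which can be rounded)
$$V=\bigcup_{\gamma\in A}Q\times\hat\gamma(\{p\}\times I)$$
of that leaf. The pieces have disjoint interiors because the points $\gamma p$ are different. The piece of $\gamma$ has volume comparable to $\ell\Jac\gamma(p)$.

If $s\gamma$ coincides on $O$ with $\gamma'\in A$, then $\hat s\hat\gamma=\hat\gamma'$ on $\{p\}\times Y$, so the two pieces are glued along a whole lateral face. Therefore $\partial V$ lies in the union of $2\#A$ copies of $Q$ and of the lateral faces of the pieces with $\gamma\in\partial_OA$. For a uniform constant $C_0$ we get
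$$\frac{\mathrm{area}(\partial V)}{\vol(V)}\le C_0\,\frac{\#A+\ell\sum_{\gamma\in\partial_OA}\Jac\gamma(p)}{\ell\sum_{\gamma\in A}\Jac\gamma(p)},$$
which is less than $C_0\eta$ for large $\ell$.

It remains to prove (\ref{fam}). Let $Y_0\subset Y$ be a small closed disc transverse to the horocycles. Then $\mathcal T=S\times Y_0$, seen in one fiber, is a complete transversal. Define $\pi:S\times Y\to\mathcal T$ by moving each point along its horocycle until it first meets $\mathcal T$. This is a Borel map that preserves the leaves and the $S$-coordinate. Let $\hat m$ be the product of $m$ and the Liouville volume. By Fubini's theorem in flow boxes, the preimage under $\pi$ of a $\nu$-null set is $\hat m$-null.

Suppose that $\F$ is amenable. Then, outside a null set, the leaf relation on $\mathcal T$ is an increasing union of Borel equivalence relations $\mathcal R_k$ with finite classes. Let $K$ be the set of Theorem \ref{denjoy}(\ref{forest}), put $\hat K=K\times Y$, and for $i=1,2$ let
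$$B_k^i=\{\xi\in\hat K:\ \hat s_i\xi\in\hat K\mbox{ and }\pi(\xi)\,\mathcal R_k\,\pi(\hat s_i\xi)\}.$$
These sets increase with $k$ to $\hat K\cap\hat s_i^{-1}\hat K$, up to a null set. Thus
\begin{equation}\label{many}
\lim_{k\to\infty}\big(\hat m(B_k^1)+\hat m(B_k^2)\big)\ge1.94\,\hat m(\hat K).
\end{equation}

Fix $k$ and consider the graph on $\hat K$ with edges $(s_i,\xi)$, $\xi\in B^i_k$, $i=1,2$. A nontrivial path without backtracking in this graph projects to a path without backtracking in $K$. The projection cannot be closed, by Theorem \ref{denjoy}(\ref{forest}). So each component is a tree whose vertices have different $S$-coordinates. These coordinates all occur in one class of $\mathcal R_k$, and so the tree is finite.

Choose a root in each tree in a Borel way, and assign to each edge its end farther from the root. Different edges get different vertices. The edge $(s_i,\xi)$ gets either $\xi$ or $\hat s_i\xi$, and $\hat s_i^{-1}$ multiplies $\hat m$ by at most $1.01$. Hence
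$$\hat m(B_k^1)+\hat m(B_k^2)\le1.01\,\hat m(\hat K),$$
which contradicts \eqref{many}.
\end{proof}

\section{On the conformal type of the leaves.}\label{secmixed}

We finish by proving the second theorem of the introduction. We keep $Y$, $\phi_t$ and $h_u$ from the previous section. By Furstenberg (\cite{Fu}), there is a real analytic area preserving diffeomorphism $f$ of $\T^2$ which is minimal and not ergodic. Hence some real trigonometric polynomial $\tau$ has a Birkhoff limit $\bar\tau$ which is not almost everywhere constant. Subtracting a suitable constant, we may assume that $\bar\tau\neq0$ almost everywhere and that $\bar\tau$ takes each sign on a set of positive measure.

Define $\tau_n$, for $n\in\Z$, by $\tau_0=0$ and $\tau_{n+1}=\tau_n+\tau\circ f^n$. Then $\tau_n/n\to\bar\tau$ almost everywhere, both as $n\to+\infty$ and as $n\to-\infty$. Let $M'$ be the mapping torus of
$$F:\T^2\times Y\to\T^2\times Y,\qquad F(p,y)=(f(p),\phi_{\tau(p)}(y)),$$
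that is, the quotient of $\R\times\T^2\times Y$ by $(t+1,\xi)\sim(t,F(\xi))$. The images of the maps $(t,u)\mapsto(t,p,h_u(y))$ form a real analytic foliation $\F'$ of $M'$. Its leaves are planes, because $f$ has no periodic points and no horocycle is closed. It is minimal, by Hedlund's theorem and the minimality of $f$.

\begin{lema}\label{type}
For any Riemannian metric on $M'$, the leaf through $(0,p,y)$ is conformally equivalent to $\C$ if both series
$$\sum_{n\ge0}e^{-\tau_n(p)}\qquad\mbox{and}\qquad\sum_{n\le0}e^{-\tau_n(p)}$$
diverge. Otherwise it is conformally equivalent to the disc.
\end{lema}

\begin{proof}
Extend $n\mapsto\tau_n(p)$ to a piecewise linear function $\tau_t$ of $t\in\R$. By \eqref{stretch}, the metric of the leaf is bi-Lipschitz to $dt^2+e^{2\tau_t}du^2$. With $x=\int_0^te^{-\tau_s}ds$, this metric becomes $e^{2\tau_t}(dx^2+du^2)$ on $I\times\R$, for an open interval $I$. We have $I=\R$ exactly when both series diverge. So the leaf is quasiconformally equivalent to $\C$ in that case, and to a half-plane or a strip otherwise. The lemma follows, since $\C$ and the disc are not quasiconformally equivalent.
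\end{proof}

For almost every $p$ we have $\bar\tau(p)\neq0$, so one of the two series converges. By Lemma \ref{type}, almost every leaf is conformally a disc.

On the other hand, for each $k$ the set of points where the first series exceeds $k$ is open. It is dense, because it contains the whole orbit of any point where $\tau_n/n$ has a negative limit as $n\to+\infty$. The same argument applies to the second series, using a point where $\tau_n/n$ has a positive limit as $n\to-\infty$. So both series diverge on a residual subset of $\T^2$, and the leaves conformally equivalent to $\C$ form a residual subset of $M'$. This proves the theorem.

\end{document}
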